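\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\newtheorem*{theoremA}{\rm\bf Theorem A}
\newtheorem*{theoremB}{\rm\bf Theorem B}
\newtheorem*{corollaryC}{\rm\bf Corollary C}
\newtheorem*{theoremD}{\rm\bf Theorem D}
\newtheorem{theorem}{\rm\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\rm\bf Proposition}
\newtheorem{lemma}[theorem]{\rm\bf Lemma}

\title[Causal isomorphisms of low regularity]{The Myers--Steenrod and Hawking--King--McCarthy theorems for spacetimes of low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a bijection preserving the chronological order between strongly causal spacetimes of dimension $n\ge 3$ with locally Lipschitz metrics is a conformal diffeomorphism. A bijection preserving the time separation is a differentiable isometry, for every $n\geq 2$. Both results extend to Lorentz--Finsler structures with $C^1$ strictly convex cones. In the H\"older scale the Lipschitz hypothesis is optimal: for every $\alpha<1$ there are two $C^{0,\alpha}$ spacetimes which have the same time separation, but between which there is no Lipschitz isometry. The proofs use no geodesics and rest on an estimate along the intersection of three light cones.

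\medskip
\noindent 2020 Mathematics Subject Classification: 53C50, 53B40, 35B65.\\
Keywords: causal isomorphism, time separation, cone structure, Myers--Steenrod theorem.
\end{abstract}

\maketitle

\section{Introduction}

Matveev and Troyanov \cite{MT} showed that a distance preserving bijection between Finsler manifolds of class $C^{k,\alpha}$ is a diffeomorphism of class $C^{k+1,\alpha}$ as soon as $k+\alpha>0$. This paper treats the corresponding problem in Lorentzian signature: \emph{How regular must a spacetime be for its causal order, or its time separation, to determine its differentiable structure and its metric?}

\smallskip

For smooth metrics, the theorem of Hawking, King and McCarthy \cite{HKM} says that the causal order determines the differentiable and conformal structures. Its proof uses normal neighborhoods. These are not available for Lipschitz metrics, the class in which impulsive gravitational waves and thin shells are described. Moreover, an isometry of Finsler distances is bilipschitz from the outset, whereas a causal map comes with no bound on its boost or on its conformal factor. Braun \cite{Braun} recently proved that a \emph{locally bilipschitz} map preserving the time separation of $C^{k,\alpha}$ metrics, $0<\alpha\le1$, is of class $C^{k+1,\alpha}$. He left open whether the bilipschitz hypothesis can be removed.

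We show that it can be removed exactly when $k+\alpha\ge 1$, and that in this range the causal order alone forces differentiability. We work with general fields of convex cones, which we call \emph{round} if they are $C^1$ and strictly convex. A \emph{causal isomorphism} is a homeomorphism that locally respects the causal order. Precise definitions are in \S\ref{sec:prelim}, and all H\"older conditions are local.

\begin{theoremA}
Let $\phi:M\to M'$ be a causal isomorphism between manifolds of dimension $n\ge3$ with Lipschitz round cone structures. Then $\phi$ is a diffeomorphism of class $C^{1,\beta}$ for every $\beta<1$, and its differential maps cones onto cones. If the cone structures are of class $C^{k,\alpha}$, with $k\ge1$ and $0<\alpha<1$, then $\phi\in C^{k+1,\alpha}$.
\end{theoremA}

\begin{theoremB}
Let $\phi:(M,L)\to(M',L')$ be a bijection preserving the time separation between strongly causal, round, Lipschitz Lorentz--Finsler manifolds of dimension $n\ge2$. Then $\phi$ is a diffeomorphism of class $C^{1,\beta}$ for every $\beta<1$, and $\phi^*L'=L$. If $L$ and $L'$ are of class $C^{k,\alpha}$, with $k\ge1$ and $0<\alpha<1$, then $\phi\in C^{k+1,\alpha}$.
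\end{theoremB}

For Lorentzian metrics we obtain the following statement. The endpoints $\alpha=0,1$ in (2) also use the results of \cite{Hartman,Braun} on $C^1$ isometries.

\begin{corollaryC}
Let $\phi:(M,g)\to(M',g')$ be a bijection between strongly causal spacetimes of dimension $n$, with metrics of class $C^{k,\alpha}$, where $0\le\alpha\le1$ and $k+\alpha\ge1$.
\begin{enumerate}
\item If $n\ge3$ and $x\ll z\Leftrightarrow\phi(x)\ll\phi(z)$, then $\phi$ is a conformal $C^1$ diffeomorphism. It is of class $C^{k+1,\alpha}$ when $0<\alpha<1$.
\item If $n\ge2$ and $\phi$ preserves the time separation, then $\phi$ is an isometry of class $C^{k+1,\alpha}$.
\end{enumerate}
\end{corollaryC}

In contrast with the positive definite case, H\"older continuity does not suffice.

\begin{theoremD}
Let $0<\alpha<1$ and $n\ge2$.
\begin{enumerate}
\item There are two strongly causal Lorentzian metrics of class $C^{0,\alpha}$ on $\R^n$, analytic outside a subspace of codimension two, with the following property. Homeomorphisms between them preserving the time separation exist, and none of them is locally Lipschitz.
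\item Every homeomorphism preserving the time separation between strongly causal round Lorentz--Finsler manifolds of class $C^{0,\alpha}$ is a $C^{1,\alpha}$ isometry outside a closed set of measure zero.
\end{enumerate}
\end{theoremD}

The example in (1) is also a causal isomorphism, so Theorems A and B both fail for every $\alpha<1$. Some hypothesis on the shape of the cones is needed in Theorem A: for the positive orthant, and in particular for $n=2$, every product of increasing homeomorphisms of the line is a causal isomorphism.

\smallskip

The paper is arranged as follows. Definitions and notation are collected in \S\ref{sec:prelim}. The main step is in \S\ref{sec:bilip}, where we prove that a causal isomorphism of Lipschitz structures is locally bilipschitz. In \S\ref{sec:holder} we pass from bilipschitz to $C^{1,\alpha}$; this needs only H\"older continuous cones. Theorems A and B and Corollary C are proved in \S\ref{sec:proofs}, and Theorem D in \S\ref{sec:example}. The last section reviews earlier work.

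\section{Preliminaries}\label{sec:prelim}

\subsection{Cone structures}
By a \emph{cone} we mean a closed convex cone $K\subset\R^n$ with nonempty interior that contains no line. In suitable linear coordinates $w=(a,v)\in\R\times\R^{n-1}$ we have
\[
K=\{w \mid G(w)\ge0\},\qquad G(w)=a-F(v),
\]
where $F$ is a Minkowski norm, not necessarily reversible. We write $e=(1,0)$. The function $G$ is concave and positively homogeneous.

The cone is \emph{round} if $F$ is $C^1$ away from $0$ and has a strictly convex unit ball. A \emph{null vector} is a vector $\nu=(1,v)$ with $F(v)=1$. For a round cone, the covector $\xi_\nu=DG(\nu)$ is nonnegative on $K$, and vanishes in $K$ only on the ray through $\nu$.

\begin{lemma}\label{lem:generic}
A round cone in $\R^n$, $n\ge3$, has null vectors $\nu_1,\dots,\nu_{n^2}$ such that any $n$ of the $\nu_i$, and any $n$ of the $\xi_{\nu_i}$, are linearly independent.
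\end{lemma}

\textbf{Proof.} The null vectors form a strictly convex sphere of dimension $n-2\ge1$. Its intersection with a proper linear subspace is closed and nowhere dense in it. The dual cone is also round, and $\nu\mapsto\xi_\nu$ is a homeomorphism onto the corresponding sphere of covectors. We can therefore choose the $\nu_i$ one at a time, avoiding a nowhere dense set at each step. \qed

\medskip

A \emph{cone structure} of class $C^{k,\alpha}$ on a smooth manifold $M$ is a family of cones $K_x\subset T_xM$ given, in suitable charts $x=(t,y)$, by
\[
G(x,w)=a-F(x,v)\ge0,
\]
with $F$ of class $C^{k,\alpha}$ on $\{v\ne0\}$. By the implicit function theorem, this class does not depend on the chart. The future cones of a time-oriented Lorentzian metric of class $C^{k,\alpha}$ form a round cone structure of the same class.

\subsection{Causal isomorphisms}
A Lipschitz curve $\gamma$ is \emph{causal} if $\dot\gamma\in K_\gamma$ almost everywhere. A piecewise $C^1$ curve is \emph{timelike} if all its one-sided velocities are interior to the cones. For an open set $U$, we write $x\le_Uz$ (respectively $x\ll_Uz$) if a causal (respectively timelike) curve in $U$ goes from $x$ to $z$. We omit $U$ when it is the whole manifold. The relation $\ll$ is open.

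The structure is \emph{strongly causal} if each neighborhood $U$ of a point contains a neighborhood $V$ of that point such that causal curves with endpoints in $V$ stay in $U$.

\medskip

\textbf{Definition.} A homeomorphism $\phi:M\to M'$ is a \emph{causal isomorphism} if $x\ll_Uz$ implies $\phi(x)\le_{\phi(U)}\phi(z)$ for every open $U\subset M$, and the same holds for $\phi^{-1}$.

\medskip

This notion is local and requires no causality condition.

\subsection{Lorentz--Finsler structures}
A \emph{Lorentz--Finsler structure} is a cone structure with a continuous function $L\ge0$ on the cones. On each cone, $L$ is required to be concave, positively homogeneous, and positive exactly in the interior. The length of a causal curve is $\int L(\dot\gamma)$. The \emph{time separation} $\tau(x,z)$ is the supremum of the lengths of causal curves from $x$ to $z$, and is $0$ if there are none.

Following Minguzzi \cite{Minguzzi}, we encode $L$ by the cone structure
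\[
\widehat K=\{(w,s)\mid w\in K,\ |s|\le L(w)\}
\]
on $M\times\R$. We say that $L$ is \emph{round}, or \emph{of class} $C^{k,\alpha}$, when $\widehat K$ is. For a Lorentzian metric $g$, the cone $\widehat K$ is the future cone of $g+ds^2$. More generally, $L$ is round if $L^2$ extends across the boundary of each cone, away from the vertex, as a $C^2$ function with Lorentzian Hessian.

\begin{lemma}\label{lem:global}
Let $M$ and $M'$ be strongly causal.
\begin{enumerate}[\rm(a)]
\item A bijection preserving $\ll$ in both directions is a causal isomorphism.
\item If a homeomorphism $\phi$ preserves the time separation, then $\widehat\phi=\phi\times\mathrm{id}$ is a causal isomorphism from $M\times\R$ to $M'\times\R$.
\end{enumerate}
\end{lemma}

\textbf{Proof.} (a) The open sets $\{y\mid x\ll y\ll z\}$ form a base of the topology, so the bijection $\phi$ is a homeomorphism. Subdivide a timelike curve in $U$. The images of consecutive points are joined by timelike curves. By strong causality, these lie in $\phi(U)$ if the subdivision is fine enough.

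(b) Subdivide a timelike curve in an open set $W\subset M\times\R$. Consecutive points $(x,s)$ and $(z,\tilde s)$ satisfy $\tau(x,z)>|\tilde s-s|$. Hence $\phi(x)$ and $\phi(z)$ are joined by a causal curve of length greater than $|\tilde s-s|$. Lift it by letting the last coordinate go from $s$ to $\tilde s$ proportionally to length. The lift is causal, and it lies in $\widehat\phi(W)$ if the subdivision is fine enough.

In both cases the same argument applies to $\phi^{-1}$. \qed

\subsection{The local setting}\label{sec:local}
Let $\phi$ be a causal isomorphism between structures of class $C^{0,\alpha}$, $0<\alpha\le1$, and let $p\in M$. Take charts with $p=0$ and $\phi(p)=0$. A prime marks objects of the target, and $B_r$ denotes $B(0,r)$.

We extend $F$ and $F'$ from small closed balls to all $x\in\R^n$ by composing with the nearest point projections. Then both satisfy
\begin{equation}\label{eq:F}
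c^{-1}|v|\le F(x,v)\le c|v|,\qquad |F(x,v)-F(\tilde x,v)|\le c|x-\tilde x|^\alpha|v|.
\end{equation}
From now on $\le$ and $\ll$ refer to the extended structures, and $C$ denotes constants depending only on these structures.

A causal curve from $x$ to $z$ has Euclidean length at most $C(t(z)-t(x))$. Curves with endpoints near $0$ therefore stay where the structures were not modified. So there is a neighborhood $U_0$ of $0$ such that
\begin{equation}\label{eq:order}
x\ll z\Rightarrow\phi(x)\le\phi(z),\qquad \phi(x)\ll\phi(z)\Rightarrow x\le z\qquad(x,z\in U_0).
\end{equation}
For $x,z\in B(x_0,r)$ we also have
\begin{equation}\label{eq:flat}
\begin{aligned}
G(x_0,z-x)>Cr^\alpha|z-x|\ &\Rightarrow\ x\ll z,\\
x\le z\ &\Rightarrow\ G(x_0,z-x)\ge-Cr^\alpha|z-x|.
\end{aligned}
\end{equation}
For the first line use the straight segment. For the second, integrate $G(x_0,\dot\gamma)\ge-Cr^\alpha|\dot\gamma|$ and use concavity. We write $G_0=G(0,\cdot)$ and $F_0=F(0,\cdot)$.

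\section{Causal isomorphisms are bilipschitz}\label{sec:bilip}

In this section the cone structures are Lipschitz, and we use the setting of \S\ref{sec:local} with $\alpha=1$.

\subsection{The gap function}
Define
\[
T(x,z)=\sup\{\sigma\in\R\mid x+\sigma e\le z\}.
\]
Then $T(x+\sigma e,z)=T(x,z)-\sigma$, and $x\le z$ implies $T(x,z)\ge0$. By \eqref{eq:F} we have $|T(x,z)|\le C|z-x|$. Hence \eqref{eq:flat} gives
\begin{equation}\label{eq:Tflat}
|T(x,z)-G_0(z-x)|\le Cr|z-x|\qquad(x,z\in B_r,\ r\le1).
\end{equation}

\begin{lemma}\label{lem:T}
\begin{enumerate}[\rm(a)]
\item $T$ is Lipschitz on bounded sets.
\item If $T(x,z)>0$, then $x\ll z$. If some causal curve from $x$ to $z$ has its velocity in the interior of the cones on a set of positive measure, then $T(x,z)>0$.
\item Let $K_0$ be round, let $\nu$ be a null vector of $K_0$, and let $\varepsilon>0$. There is $\rho>0$ such that
\[
T(x,z+\Delta)-T(x,z)\ge\xi_\nu(\Delta)-\varepsilon|\Delta|
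\]
whenever $x,z\in B_\rho$, $0<\ell\le\rho$, $|z-x-\ell\nu|\le\rho\ell$ and $|\Delta|\le\rho\ell$.
\end{enumerate}
\end{lemma}

\textbf{Proof.} Let $\sigma<T(x,z)$ be close to $T(x,z)$. Let $\gamma=(t,y):[0,1]\to\R^n$ be a causal curve from $x+\sigma e$ to $z$, of Euclidean length $\ell_\gamma$.

\smallskip

(a) Given $w_0\in\R^{n-1}$ and $\Delta=(a,w_1)$, put $\delta=|w_0|+|\Delta|$, $w=w_1-w_0$ and $\tilde y(s)=y(s)+w_0+sw$. Solve
\[
\dot h=F\big((t+h,\tilde y),\dot y+w\big)-F(\gamma,\dot y),\qquad h(1)=a.
\]
The curve $(t+h,\tilde y)$ is causal. It goes from $x+\sigma e+(h(0),w_0)$ to $z+\Delta$. For bounded $\ell_\gamma$ and $\delta$, Gronwall's inequality and \eqref{eq:F} give $|h|\le C\delta$. This proves (a). Inserting this bound in the equation gives
\begin{equation}\label{eq:var}
h(0)=a-\int_0^1\big[F(\gamma,\dot y+w)-F(\gamma,\dot y)\big]ds+O\big(\delta(\ell_\gamma+\delta)\big).
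\end{equation}

(b) For a function $m$, let $h$ solve
\[
\dot h=F((t+h,y),\dot y)-F(\gamma,\dot y)+m,\qquad h(1)=0.
\]
This can be written as $\dot h=bh+m$ with $|b|\le c|\dot y|$.

If $T(x,z)>0$, take $\sigma>0$ and let $m$ be a small positive constant. Then $\sigma+h(0)>0$, and the velocity of $(t+h,y)$ satisfies $G\ge m$. A fine inscribed polygon is therefore timelike. Preceding it by a vertical segment gives $x\ll z$.

For the second assertion, let $\gamma$ be the given curve and take $m=-G(\gamma,\dot\gamma)\le0$. Then $(t+h,y)$ is causal and $h(0)>0$.

\smallskip

(c) Take $w_0=0$ and parametrize $\gamma$ with $\dot t$ constant. By \eqref{eq:Tflat} we have $|\sigma|\le C\rho\ell$. Write $\nu=(1,v)$ and $\lambda=DF_0(v)$. The function $V=\dot y/\ell$ satisfies
\[
F_0(V)\le1+C\rho,\qquad \Big|\int_0^1V\,ds-v\Big|\le C\rho.
\]
So $1+C\rho-\lambda(V)$ is nonnegative and has integral $O(\rho)$. By strict convexity, the set $\{F_0\le1+C\rho,\ \lambda\ge1-\sqrt\rho\}$ shrinks to $v$ as $\rho\to0$. It follows that $\int_0^1|V-v|\,ds\to0$ as $\rho\to0$, uniformly in the data.

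Fix $\kappa>0$ such that $F_0(v+\kappa u)-F_0(v)\le\kappa(\lambda(u)+\varepsilon/4)$ for all unit vectors $u$. Write $w=|w|u$. For $\rho\le\kappa$, convexity gives
\[
F(\gamma,\dot y+w)-F(\gamma,\dot y)\le\frac{|w|}{\kappa}\big[F(\gamma,V+\kappa u)-F(\gamma,V)\big].
\]
For small $\rho$, the integral of the right side is at most $\lambda(w)+\varepsilon|w|/2$. Since $\xi_\nu(\Delta)=a-\lambda(w)$, formula \eqref{eq:var} yields $h(0)\ge\xi_\nu(\Delta)-\varepsilon|\Delta|$. Now let $\sigma\to T(x,z)$. \qed

\begin{lemma}\label{lem:sign}
For $x,z\in U_0$, the numbers $T(x,z)$ and $T'(\phi(x),\phi(z))$ are both positive, both zero, or both negative.
\end{lemma}

\textbf{Proof.} By Lemma \ref{lem:T}(b) and \eqref{eq:order}, the open map $\phi\times\phi$ sends the open set $\{T>0\}$ into $\{T'\ge0\}$. The interior of $\{T'\ge0\}$ is $\{T'>0\}$, because $T'(x'+\sigma e,z')=T'(x',z')-\sigma$. By symmetry, the sets $\{T>0\}$ and $\{T'>0\}$ correspond to each other. So do their closures $\{T\ge0\}$ and $\{T'\ge0\}$. \qed

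\subsection{Intersecting three light cones}
Assume now that $n\ge3$ and that the cones are round. By Lemma \ref{lem:generic}, we can fix null vectors $\nu_1,\nu_2,\nu_3$ of $K_0$ whose covectors $\xi_1,\xi_2,\xi_3$ are independent. We measure the stretching of $\phi^{-1}$ by
\[
S(z,\delta)=\max\{|\phi^{-1}(z')-z| \mid |z'-\phi(z)|\le\delta\}.
\]
It tends to $0$ with $\delta$, uniformly for $z$ near $0$.

Put $z^\pm=\phi^{-1}(\phi(z)\pm C_1\delta e)$, where $C_1=c+2$. If $|z'-\phi(z)|\le\delta$, then $\phi(z^-)\ll z'\ll\phi(z^+)$, and so $z^-\le\phi^{-1}(z')\le z^+$. Hence
\begin{equation}\label{eq:diamond}
S(z,\delta)\le C\big(t(z^+)-t(z^-)\big).
\end{equation}

\begin{lemma}\label{lem:two}
There is $\rho>0$ with the following property. Let $0<\ell\le\rho$, let $i\ne j$, and let $z,x_i,x_j\in B_\rho$ satisfy
\[
T(x_m,z)=0,\qquad|z-x_m-\ell\nu_m|\le\rho\ell\qquad(m=i,j).
\]
Then, for all $\delta$ smaller than some $\delta_0(\ell)>0$,
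\[
S(z,\delta)\le C\big(S(x_i,C\delta)+S(x_j,C\delta)\big).
\]
\end{lemma}

\textbf{Proof.} Let $\Delta=z^+-z^-$. The covector $\xi_i+\xi_j$ is positive on $K_0\setminus\{0\}$, and $z^-\le z^+$. By \eqref{eq:flat}, there is thus a fixed $c_0>0$ such that, for small $\rho$,
\begin{equation}\label{eq:c0}
\xi_i(\Delta)+\xi_j(\Delta)\ge c_0|\Delta|.
\end{equation}
Let $x=x_m$ with $m\in\{i,j\}$, and put $x_\pm=\phi^{-1}(\phi(x)\pm C_2\delta e)$. By Lemma \ref{lem:sign} we have $T'(\phi(x),\phi(z))=0$. Since $T'$ is Lipschitz, a sufficiently large constant $C_2$ gives
\[
T'(\phi(x_-),\phi(z^-))>0>T'(\phi(x_+),\phi(z^+)).
\]
Lemma \ref{lem:sign} transfers this to $T(x_-,z^-)>0>T(x_+,z^+)$. As $T$ is Lipschitz and $|x_\pm-x|\le S(x,C_2\delta)$, we obtain
\[
T(x,z^+)-T(x,z^-)\le C\,S(x,C_2\delta).
\]
For small $\rho$ and $\delta$, Lemma \ref{lem:T}(c) bounds the left side from below by $\xi_m(\Delta)-c_0|\Delta|/4$. Add the inequalities for $m=i$ and $m=j$, and apply \eqref{eq:c0} and \eqref{eq:diamond}. \qed

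\begin{proposition}\label{prop:bilip}
A causal isomorphism between Lipschitz round cone structures of dimension $n\ge3$ is locally bilipschitz.
\end{proposition}

\textbf{Proof.} By symmetry, it is enough to show that $\phi^{-1}$ is Lipschitz near $0$. Let $\rho$ be given by Lemma \ref{lem:two}. We will choose small numbers $\rho_1\le\rho/2$, then $\rho_2\le\rho_1$, and then $\ell$. For $1\le i<j\le3$ put
\[
B_{ij}=B(-\ell\nu_i-\ell\nu_j,\rho_2\ell).
\]
Take \emph{arbitrary} points $z\in B_{\rho_2\ell}$ and $p_{ij}\in B_{ij}$.

We first find a point $q_1=\ell(u-\nu_1)$, with $|u|\le\rho_1$, such that
\[
T(q_1,z)=T(p_{12},q_1)=T(p_{13},q_1)=0.
\]
Let $u$ vary in a $3$-dimensional subspace on which $\Xi=(\xi_1,\xi_2,\xi_3)$ is invertible. By \eqref{eq:Tflat} and the differentiability of $G_0$ at the $\nu_i$,
\[
\ell^{-1}\big(-T(q_1,z),\,T(p_{12},q_1),\,T(p_{13},q_1)\big)=\Xi(u)+o(|u|)+O(\rho_2+\ell).
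\]
Choose $\rho_1$, and then $\rho_2$ and $\ell$, so that the error terms are smaller than $|\Xi(u)|$ on the sphere $|u|=\rho_1$. The left side is continuous in $u$ and has nonzero degree on this sphere. It therefore vanishes at some point inside.

In the same way, there is a point $q_2$ within $\rho_1\ell$ of $-\ell\nu_2$ such that
\[
T(q_2,z)=T(p_{12},q_2)=T(p_{23},q_2)=0.
\]
Apply Lemma \ref{lem:two} three times: at $z$ with the points $q_1,q_2$; at $q_1$ with $p_{12},p_{13}$; and at $q_2$ with $p_{12},p_{23}$. For all small $\delta$ we get
\begin{equation}\label{eq:harnack}
\sup_{z\in B_{\rho_2\ell}}S(z,\delta)\le C\sum_{i<j}\ \inf_{p\in B_{ij}}S(p,C\delta).
\end{equation}

It remains to bound the infima. The open set $\phi(B_{ij})$ contains a vertical segment $x'+[0,d]e$ with $d>0$. The points $x_m=\phi^{-1}(x'+mC_1\delta e)$, $0\le m\le d/(C_1\delta)$, are causally ordered. So $t(x_m)$ is nondecreasing, and its total increase is at most $1$. For small $\delta$ there is thus an $m$ with $t(x_{m+1})-t(x_{m-1})\le C\delta/d$. By \eqref{eq:diamond}, $S(x_m,\delta)\le C\delta/d$.

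The right side of \eqref{eq:harnack} is therefore $O(\delta)$, which is the required Lipschitz bound. \qed

\section{From bilipschitz to $C^{1,\alpha}$}\label{sec:holder}

\begin{proposition}\label{prop:holder}
Let $\phi$ be a causal isomorphism between round cone structures of class $C^{0,\alpha}$, where $0<\alpha<1$ and $n\ge3$. Suppose that $\phi$ is bilipschitz near $p$, or that it is differentiable at $p$ with invertible differential. Then, near $p$, it is a $C^{1,\alpha}$ diffeomorphism with $D\phi(x)K_x=K'_{\phi(x)}$.
\end{proposition}

We use the setting of \S\ref{sec:local} and the rescaled maps
\[
\phi_{x_0,r}(x)=\frac{\phi(x_0+rx)-\phi(x_0)}{r}.
\]
Write $G=G(x_0,\cdot)$ and $G'=G'(\phi(x_0),\cdot)$. Suppose that $\psi=\phi_{x_0,r}$ is bounded by $R'$ on $B_R$, with $x_0$ and $r$ small. Then \eqref{eq:order} and \eqref{eq:flat} give, for $x,z\in B_R$,
\begin{equation}\label{eq:approx}
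\begin{aligned}
G(z-x)>\varepsilon\ &\Rightarrow\ G'(\psi(z)-\psi(x))\ge-\varepsilon,\\
G(z-x)<-\varepsilon\ &\Rightarrow\ G'(\psi(z)-\psi(x))\le\varepsilon,
\end{aligned}
\end{equation}
where $\varepsilon=C(R,R')\,r^\alpha$.

\subsection{Tangent maps}
The next lemma is an easy case of the theorem of Alexandrov and Zeeman \cite{Alexandrov,Zeeman}.

\begin{lemma}\label{lem:tangent}
Under the hypotheses of Proposition \ref{prop:holder}, there is a sequence $r_j\to0$ such that $\phi_{0,r_j}$ converges locally uniformly to a linear isomorphism mapping $K_0$ onto $K'_0$.
\end{lemma}

\textbf{Proof.} In both cases some sequence converges to a bilipschitz map $\psi$ on $\R^n$, with $\psi(0)=0$, which satisfies \eqref{eq:approx} with $\varepsilon=0$. By continuity, $z-x\in\partial K_0$ implies $\psi(z)-\psi(x)\in\partial K'_0$. By strict convexity, two nonzero vectors of $\partial K_0'$ whose sum lies in $\partial K'_0$ are proportional. So $\psi$ maps lines of null direction onto lines. Parallel null lines have parallel images, because $\psi$ is Lipschitz.

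For each null vector $\nu$ there is thus a direction $\nu'$ with $\psi(x+s\nu)-\psi(x)\in\R\nu'$ for all $x$ and $s$. By injectivity, distinct null vectors $\nu,\mu$ give distinct directions $\nu',\mu'$. The mixed second differences of $\psi$ along $\nu$ and $\mu$ lie in $\R\nu'\cap\R\mu'=\{0\}$. Hence $\partial_\nu\partial_\mu\psi=0$ in the sense of distributions.

As $n\ge3$, we may let $\mu\to\nu$, so this also holds for $\mu=\nu$. Null vectors span $\R^n$, and therefore $\psi$ is linear. It maps $K_0$ into $K'_0$ and $\partial K_0$ into $\partial K_0'$, hence $K_0$ onto $K'_0$. \qed

\medskip

After a linear change of coordinates in the target, we may assume that this limit is the identity $I$ and that $K'_0=K_0$.

\subsection{Improvement of flatness}

\begin{lemma}\label{lem:improve}
There are $\theta,\eta_0,\varepsilon_0\in(0,1)$ with the following property. Let $|x_0|\le\eta_0$, and let $\psi$ be a continuous map on $B_1$ satisfying \eqref{eq:approx}. Suppose that
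\[
|\psi(x)-Ax-b|\le\eta\ \text{ on }B_1,\qquad|A-I|\le\eta_0,\qquad\eta\le\eta_0,\qquad0<\varepsilon\le\varepsilon_0\eta.
\]
Then there are $\tilde A$ and $\tilde b$ such that $|\tilde A-A|\le C\eta$ and $|\psi(x)-\tilde Ax-\tilde b|\le\theta^{1+\alpha}\eta$ on $B_\theta$.
\end{lemma}

\textbf{Proof.} Let $(1,v_i)$, $1\le i\le n^2$, be the null vectors of $K_0$ given by Lemma \ref{lem:generic}. Put
\[
\nu_i=(1,v_i/F(x_0,v_i)),\qquad\xi_i=DG'(A\nu_i),\qquad c_i=G'(A\nu_i).
\]
Since $F'$ is continuous, and convex and $C^1$ in $v\neq0$, its $v$-derivative is jointly continuous. So, for small $\eta_0$, any $n$ of the $\nu_i$ and any $n$ of the $\xi_i$ form a basis, with uniform bounds. Fix $s_0>0$ with $2s_0\sum|\nu_i|\le1/10$, and put $w(x)=\psi(x)-Ax-b$.

\smallskip

\emph{Step 1: linearization.} Let $s_0\le s\le2s_0$ and $x\in B_{4/5}$. The points $z=x+s\nu_i\pm2\varepsilon e$ satisfy $G(z-x)=\pm2\varepsilon$, and
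\[
\psi(z)-\psi(x)=sA\nu_i+w(z)-w(x)+O(\varepsilon).
\]
Expanding $G'$ at $sA\nu_i$ in \eqref{eq:approx} gives
\[
\pm\Big[sc_i+\xi_i\big(w(x+s\nu_i\pm2\varepsilon e)-w(x)\big)\Big]\ge-C\varepsilon-\mu\eta,
\]
where $\mu\to0$ as $\eta_0\to0$.

Let $\bar w$ and $\bar\psi$ be the convolutions of $w$ and $\psi$ with a standard even mollifier of radius $h=m\varepsilon$. Here $m\ge1$ will be chosen later. The last inequalities pass to $\bar w$, and $|D\bar w|\le C\eta/h$. The shifts by $\pm2\varepsilon e$ therefore cost at most $C\eta/m$. We obtain
\begin{equation}\label{eq:lin}
\big|sc_i+\xi_i\big(\bar w(x+s\nu_i)-\bar w(x)\big)\big|\le E,\qquad E:=C(\varepsilon+\mu\eta+\eta/m),
\end{equation}
for $x\in B_{3/5}$ and $s_0\le|s|\le2s_0$. Negative values of $s$ are covered by exchanging the two points.

\smallskip

\emph{Step 2: smoothing.} Let $\chi$ be a smooth even probability density supported in $\{s_0\le|s|\le2s_0\}$, and set
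\[
P_iu(x)=\int u(x+s\nu_i)\chi(s)\,ds.
\]
These operators commute, and \eqref{eq:lin} gives $|\xi_i((1-P_i)\bar w)|\le E$. Split the indices into $n$ disjoint sets $J_1,\dots,J_n$ with $n$ elements each, and put
\[
R_j=1-\prod_{i\in J_j}(1-P_i).
\]
The $\xi_i$ with $i\in J_j$ form a basis, so $(1-R_j)\bar w=O(E)$. Consequently $W=R_1\cdots R_n\bar w$ satisfies $|\bar w-W|\le CE$ on $B_{1/2}$.

Each term in the expansion of $R_1\cdots R_n$ contains at least $n$ distinct operators $P_i$. The product of $n$ of them is a convolution with a smooth kernel, since their directions form a basis. Hence $\|W\|_{C^2(B_{1/2})}\le C\eta$.

\smallskip

\emph{Step 3: removing the mollification.} Let $x\in B_{1/4}$ and $x_\pm=x\pm C_3he$, where $C_3$ is a large constant. For $|y|\le h$, both $G(x_++y-x)$ and $G(x-x_--y)$ exceed $\varepsilon$. Apply \eqref{eq:approx} and average over $y$. By the concavity of $G'$, the vectors
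\[
\bar\psi(x_+)-\psi(x)+\varepsilon e\qquad\text{and}\qquad\psi(x)-\bar\psi(x_-)+\varepsilon e
\]
lie in the cone $\{G'\ge0\}$. The norm of each is thus at most $C$ times the norm of their sum, which is $O(h+E)$ by Step 2. It follows that
\[
|\psi(x)-Ax-b-W(x)|\le C(h+E)\qquad(x\in B_{1/4}).
\]

Put $\tilde A=A+DW(0)$ and $\tilde b=b+W(0)$. For $\theta\le1/4$, the error on $B_\theta$ is at most
\[
C\big(\theta^2+1/m+\mu+m\varepsilon_0\big)\eta.
\]
Since $\alpha<1$, we can choose $\theta$, then $m$, then $\eta_0$ and $\varepsilon_0$, so that this is at most $\theta^{1+\alpha}\eta$. \qed

\medskip

\textbf{Proof of Proposition \ref{prop:holder}.} Fix $\eta>0$ much smaller than $\eta_0$. By Lemma \ref{lem:tangent}, there are arbitrarily small $r$ such that $|\phi(x)-x|\le\eta r/2$ on $B_{2r}$. Choose one with $r\le\eta_0$ and $C(1,3)\,r^\alpha\le\varepsilon_0\eta$.

Let $x_0\in B_r$. Starting from $A_0=I$ and $b_0=0$, Lemma \ref{lem:improve} gives by induction matrices $A_j$ and vectors $b_j$ such that
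\[
|\phi_{x_0,\theta^jr}(x)-A_jx-b_j|\le\theta^{j\alpha}\eta\ \text{ on }B_1,\qquad|A_{j+1}-A_j|\le C\theta^{j\alpha}\eta.
\]
The hypotheses of the lemma persist. Indeed, $|A_j-I|\le C\eta/(1-\theta^\alpha)\le\eta_0$; the rescaled maps vanish at $0$ and so are bounded by $3$ on $B_1$; and $\varepsilon$ is multiplied by $\theta^\alpha$ at each step.

The $A_j$ converge to an invertible matrix $A(x_0)$, and
\[
|\phi(x_0+x)-\phi(x_0)-A(x_0)x|\le C_r|x|^{1+\alpha}\qquad(x_0,x\in B_r).
\]
This uniform estimate means that $\phi$ is $C^{1,\alpha}$ near $0$, with $D\phi=A$. Lemma \ref{lem:tangent}, applied at $x_0$, shows that $A(x_0)K_{x_0}=K'_{\phi(x_0)}$. \qed

\section{Proofs of Theorems A and B and of Corollary C}\label{sec:proofs}

\textbf{Proof of Theorem A.} The first assertion follows from Propositions \ref{prop:bilip} and \ref{prop:holder}.

Suppose now that the structures are of class $C^{k,\alpha}$, with $k\ge1$ and $0<\alpha<1$. Normalize $D\phi(0)=I$, and let $\nu_i(x)=(1,v_i/F(x,v_i))$ as above. Then $\phi$ solves the first order system
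\[
\Psi_i(x,\phi,D\phi)=0,\qquad\Psi_i(x,x',P)=G'(x',P\nu_i(x))\qquad(1\le i\le n^2),
\]
and $\Psi$ is of class $C^{k,\alpha}$ near $(0,0,I)$.

This system is overdetermined elliptic. At $(0,0,I)$, the derivative $\partial_P\Psi$ sends a rank one matrix $u\otimes\zeta$ to $(\xi_i(u)\,\zeta(\nu_i))_i$. By Lemma \ref{lem:generic}, at most $2n-2<n^2$ of these components vanish.

A difference quotient $f$ of $\phi$ therefore satisfies a linear system $\mathcal A\,Df=\mathcal B$ near $0$, in which $\mathcal A^T\mathcal A$ obeys the Legendre--Hadamard condition. The coefficients $\mathcal A$ and $\mathcal B$ are bounded in $C^{0,\alpha\beta}$, uniformly in the step. Apply the interior Schauder estimates \cite[Chapter 5]{GM} to
\[
\operatorname{div}(\mathcal A^T\mathcal A\,Df)=\operatorname{div}(\mathcal A^T\mathcal B).
\]
They give $\phi\in C^{2,\alpha\beta}$. The coefficients are then bounded in $C^{0,\alpha}$, so $\phi\in C^{2,\alpha}$.

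If $\phi\in C^{j,\alpha}$ with $2\le j\le k$, its first derivatives solve such a system with coefficients in $C^{j-1,\alpha}$, and hence $\phi\in C^{j+1,\alpha}$. By induction, $\phi\in C^{k+1,\alpha}$. \qed

\medskip

\textbf{Proof of Theorem B.} We first check that $\tau(x,z)>0$ is equivalent to $x\ll z$. One implication is clear. For the other, cut a causal curve of positive length into short arcs, each lying in a chart. By Lemma \ref{lem:T}(b), the endpoints of one of these arcs are related by $\ll$.

Suppose that $x_1\ll x_2\le x_3$ in a chart. Then $x_1+\sigma e\ll x_2$ for small $\sigma>0$, so $T(x_1,x_3)>0$ and $x_1\ll x_3$. The relation $\ll$ thus propagates along the later arcs. By time reversal it propagates along the earlier ones, and $x\ll z$.

By Lemma \ref{lem:global}, $\phi$ is a homeomorphism, and $\widehat\phi$ is a causal isomorphism in dimension $n+1\ge3$. Theorem A gives the regularity of $\widehat\phi$, and hence of $\phi$. It also shows that $D\phi\oplus1$ maps $\widehat K$ onto $\widehat K'$, which means that $\phi^*L'=L$. \qed

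\medskip

\textbf{Proof of Corollary C.} Part (1) follows from Lemma \ref{lem:global}(a) and Theorem A, because a linear isomorphism between Lorentzian light cones is conformal.

In (2), Theorem B shows that $\phi$ is a $C^1$ isometry, and gives the full statement for $0<\alpha<1$. A $C^1$ isometry between Lorentzian metrics of class $C^k$, $k\ge1$, is of class $C^{k+1}$ by \cite[Theorem II]{Hartman}. One between metrics of class $C^{k,1}$, $k\ge0$, is of class $C^{k+1,1}$ by \cite{Braun}. \qed

\medskip

\textbf{Remarks. 1.)} The exponent $k+1+\alpha$ cannot be improved, as one sees by pulling back the Minkowski metric by a diffeomorphism of class exactly $C^{k+1,\alpha}$.

\smallskip

\textbf{2.)} For conformal maps, and in the Finsler case, we do not claim the class $C^{k+1,\alpha}$ at the endpoints $\alpha=0,1$.

\section{H\"older continuous metrics: proof of Theorem D}\label{sec:example}

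\subsection{The counterexample}
For integers $l,m\ge1$, put $\Omega_{l,m}=U^{2l}+V^{2m}$. Define
\[
u=U,\qquad v=U^{2l}V+\frac{V^{2m+1}}{2m+1},\qquad H=2l\,U^{2l-1}V.
\]
The map $(U,V)\mapsto(u,v)$ is a homeomorphism of the plane, and an analytic diffeomorphism away from the origin. We have $dv=\Omega\,dV+H\,dU$, where $\Omega=\Omega_{l,m}$. On $\R^n$, with the coordinates $(u,v,Y)$ and $Y\in\R^{n-2}$, consider the Lorentzian metric
\[
g_{l,m}=-du\,dv+H\,du^2+|dY|^2 .
\]
Outside $Z=\{u=v=0\}$ it equals $-\Omega\,dU\,dV+|dY|^2$.

\smallskip

\emph{Regularity.} The function $H$ is continuous, and outside $Z$ we have
\[
\partial_vH=\frac{2l\,U^{2l-1}}{\Omega},\qquad\partial_uH=2l(2l-1)U^{2l-2}V-\frac{4l^2U^{4l-2}V}{\Omega}.
\]
The second expression is locally bounded. Since $|U|\le\Omega^{1/(2l)}$ and $|v|\le|V|\Omega$, the first is locally $O(|v|^{-1/(2l)})$. So $g_{l,m}$ is of class $C^{0,1-1/(2l)}$. Take $l$ large and $m=l+1$. Then both $g_{l,m}$ and $g_{m,l}$ are of class $C^{0,\alpha}$.

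\smallskip

\emph{Causal curves.} Outside $Z$, the future causal curves are those with
\begin{equation}\label{eq:curves}
\dot U\ge0,\qquad\dot V\ge0,\qquad|\dot Y|^2\le\Omega\,\dot U\dot V.
\end{equation}
A causal curve therefore cannot leave $Z$ and return to it. It is also constant on any interval that it spends in $Z$, since $\dot u=\dot v=0$ forces $\dot Y=0$. When reparametrized by $U+V$, it is thus Lipschitz in $(U,V,Y)$ and satisfies \eqref{eq:curves} almost everywhere. Its length is
\[
\int\big(\Omega\,\dot U\dot V-|\dot Y|^2\big)^{1/2}.
\]
Conversely, every such curve is causal, because $(u,v)$ is a smooth function of $(U,V)$.

This description shows that $g_{l,m}$ is strongly causal. It also shows that the homeomorphism $(U,V,Y)\mapsto(V,U,Y)$ matches the causal curves of $g_{l,m}$ with those of $g_{m,l}$, up to parametrization, and preserves their lengths. This map is therefore a causal isomorphism which preserves the time separation.

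\smallskip

\emph{There is no Lipschitz isometry.} Let $\phi:(\R^n,g_{l,m})\to(\R^n,g_{m,l})$ be any homeomorphism preserving the time separation. Apply Lemma \ref{lem:global}(b) and, locally, Theorem A. They show that $\phi$ is a smooth isometry outside the nowhere dense set $Z\cup\phi^{-1}(Z)$.

The scalar curvature of $g_{l,m}$ is a nonzero multiple of $U^{2l-1}V^{2m-1}\Omega^{-3}$. It is unbounded exactly near the points of $Z$, and the same holds for $g_{m,l}$. Hence $\phi(Z)=Z$. On the dense set $\{UV\ne0\}$, the kernel of the Ricci tensor is the tangent space of the $Y$-factor. So $\phi=\phi_1\times\phi_2$, where $\phi_1$ is a homeomorphism of the $(U,V)$-plane that fixes the origin and is a smooth isometry elsewhere.

The map $\phi_1$ preserves or exchanges the two null foliations. It is thus equal to $(P(U),Q(V))$ or to $(P(V),Q(U))$, where $P$ and $Q$ are smooth diffeomorphisms of $\R$ fixing $0$. In the first case, the isometry equation on $\{V=0\}$ reads
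\[
P(U)^{2m}P'(U)Q'(0)=U^{2l},
\]
which is impossible because $l\ne m$. In the second case, $\phi_1$ acts in the coordinates $(u,v)$ by
\[
\Big(0,\frac{V^{2m+1}}{2m+1}\Big)\longmapsto(P(V),0).
\]
Since $P'(0)\ne0$, it is not Lipschitz at the origin. This proves part (1). \qed

\subsection{Partial regularity}
Let $\phi$ be as in part (2). By Lemma \ref{lem:global}(b), $\widehat\phi$ is a causal isomorphism.

Work in charts, and let $\xi$ be a covector interior to the dual of the target cone at the base point. Near that point, $\xi\circ\widehat\phi$ is nondecreasing along a fixed open cone of timelike directions. A real function of several variables which is monotone in each variable is differentiable almost everywhere \cite{CC}. Since such covectors $\xi$ span the dual space, $\widehat\phi$ is differentiable almost everywhere, and so is $\phi$.

Let $\widehat A=A\oplus1$ be the differential of $\widehat\phi$ at a point where it exists. It satisfies \eqref{eq:approx} with $\varepsilon=0$. Take $w$ with $L(w)>0$. Then $\widehat A(w,L(w))\in\widehat K'$, so $L'(Aw)>0$ and $\widehat A(w,0)$ is interior to $\widehat K'$.

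If $\widehat A\zeta=0$, every point of the line $(w,0)+\R\zeta$ has this same image. By the second line of \eqref{eq:approx}, the whole line lies in $\widehat K$, which forces $\zeta=0$. So $\widehat A$ is invertible. By Proposition \ref{prop:holder}, $\phi$ is a $C^{1,\alpha}$ isometry in a neighborhood of the point. These neighborhoods cover a set of full measure, which proves part (2). \qed

\section{A brief history of the problem}

In positive signature the subject begins with Myers and Steenrod \cite{MS}. The optimal regularity of Riemannian isometries results from the work of Calabi and Hartman \cite{CH}, Reshetnyak \cite{Reshetnyak}, Sabitov \cite{Sabitov}, Taylor \cite{Taylor} and others. Matveev and Troyanov \cite{MT} extended it to Finsler metrics by means of the Binet--Legendre metric, and their paper contains a detailed account. That reduction averages over the unit ball and has no direct counterpart here, since the indicatrix of a Lorentzian norm is not compact.

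\smallskip

Alexandrov (see \cite{Alexandrov}) and Zeeman \cite{Zeeman} proved that the causal automorphisms of Minkowski space are affine in dimension at least three. Hawking, King and McCarthy \cite{HKM} treated smooth curved spacetimes. Malament \cite{Malament} weakened their causality hypothesis from strongly causal to distinguishing; we have not addressed this refinement. The idea of passing through several null directions to exploit the third dimension goes back to these works. Estimate \eqref{eq:harnack} is a quantitative form of it that does not require null geodesics.

\smallskip

The causality theory of continuous and Lipschitz metrics was developed by Chru\'sciel and Grant \cite{CG}, and that of cone structures by Minguzzi \cite{Minguzzi}. The deformation argument in Lemma \ref{lem:T}(a),(b) and the first step in the proof of Theorem B are versions of their push-up lemmas. The iteration in \S\ref{sec:holder} follows the usual pattern of improvement of flatness. Sbierski \cite{Sbierski} found the same threshold between Lipschitz and H\"older metrics in a different problem, the local uniqueness of extensions of a smooth spacetime across its boundary.

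\smallskip

The regularity of $C^1$ isometries in arbitrary signature is due to Hartman \cite{Hartman} for metrics of class $C^k$, $k\ge1$. Braun \cite{Braun} treated H\"older continuous Lorentzian metrics and bilipschitz isometries by means of $p$-harmonic time functions. As he observes, the conformally invariant exponent lies outside the elliptic range of that method. Proposition \ref{prop:holder} gives the conformal and Finslerian counterpart of his H\"older result. Corollary C and Theorem D answer his question on the bilipschitz hypothesis for all $k$ and $\alpha$.

\end{document}
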